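\documentclass[10pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exampleth}[theorem]{Example}
\newenvironment{example}{\begin{exampleth}}{\hfill$\diamond$\end{exampleth}}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\val}{\operatorname{val}}
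\newcommand{\Stab}{\operatorname{Stab}}

\title{Hadamard products in tori and conditional Boltzmann machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Hadamard product of irreducible subvarieties of a torus can have
smaller dimension than a parameter count predicts. We prove, in every
characteristic, that a subtorus is the only possible cause: modulo the
stabilizer of the product, the dimensions of the factors add up. This gives
exact formulas for the dimension of an arbitrary Hadamard product and for
the generic Hadamard rank. We deduce that every conditional restricted
Boltzmann machine has the expected dimension, settling the cases left open
by Mont\'ufar, Ay and Ghazi-Zahedi. We also extend Minkowski's criterion for
the positivity of mixed volumes to varieties of any codimension. The proofs
rest on the description of tropical varieties by valuations, due to Bieri
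and Groves.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we compute the dimension of the coordinatewise product of
several algebraic varieties. Let $T$ be a torus over an algebraically closed
field $K$, and let $X_1,\ldots,X_s$ be irreducible closed subvarieties of
$T$. Their \emph{Hadamard product} is
\[
X_1\star\cdots\star X_s=\overline{\{x_1\cdots x_s : x_i\in X_i\}}\subset T.
\]
Products of projective varieties that meet the dense torus are included, by
restriction to that torus. Subtori are always connected. For a subtorus $H$,
we write $X/H$ for the closure of the image of $X$ in $T/H$, whether or not
$H$ preserves $X$. The largest subtorus that does preserve $X$ is denoted by
$\Stab(X)$. Our main result expresses the dimension of a product through
invariants of the separate factors:

\begin{theorem}\label{thm:main}
Let $X_1,\ldots,X_s\subset T$ be irreducible closed subvarieties, in any
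characteristic, and let $Z=X_1\star\cdots\star X_s$. Then
\[
\dim Z=\min_{H}\Big(\dim H+\sum_{i=1}^s\dim (X_i/H)\Big),
\]
where $H$ runs over the subtori of $T$. The minimum is attained at
$H=\Stab(Z)$.
\end{theorem}

Hadamard products of varieties were introduced in \cite{CMS,CTY} to study
restricted Boltzmann machines. There it is shown that they tropicalize to
Minkowski sums. Bocci, Carlini and Kileel \cite{BCK} gave an upper bound for
their dimension, the \emph{expected dimension}, which is not always
attained; see \cite{BC} for a survey. Since then, the dimension has been
investigated for particular families, notably linear spaces
\cite{Bernstein,ADT} and secant varieties of toric varieties \cite{AMO}.
Theorem~\ref{thm:main} accounts for all defective products. It is proved in
Section~\ref{sec:products}, and in Section~\ref{sec:powers} we use it to find
the exact value of the generic Hadamard rank, whose finiteness was
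characterized in \cite{AMO}; see also \cite{ABO}.

The statement has the shape of Kneser's addition theorem \cite{Kneser}. Its
closest geometric relatives are the results on sums of subvarieties of
abelian varieties by Debarre \cite{Debarre} in characteristic zero and by
Debarre and Moonen \cite{DM} in general, which use tangent spaces and
perverse sheaves respectively. Draisma, Rau and Yuen \cite{DRY} obtained a
similar minimum over subtori for the dimension of a complex amoeba. Our
argument is polyhedral. We show that the Minkowski sum of the tropical
factors detects which monomials on each factor are algebraic functions on
the product. Inseparability therefore plays no role.

In Section~\ref{sec:boltzmann} we turn to statistics. The \emph{conditional
restricted Boltzmann machine} with $k$ input, $n$ output and $m$ hidden units
is the set of conditional distributions
\begin{equation}\label{eq:crbm}
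p(y\mid x)\ \propto \sum_{h\in\{0,1\}^m}
\exp\big(h^{\top}Vx+h^{\top}Wy+b^{\top}y+c^{\top}h\big),
\qquad x\in\{0,1\}^k,\ y\in\{0,1\}^n,
\end{equation}
with real parameters $V,W,b,c$. For $k=0$, Cueto, Morton and Sturmfels
\cite{CMS} conjectured that the parameter count gives its dimension, and
Mont\'ufar and Morton \cite{MM} proved this. For $k>0$, Mont\'ufar, Ay and
Ghazi-Zahedi \cite{MAG} found the dimension for small and for large $m$.
Their two ranges come from binary codes and covering codes, and they are
separated by a gap that grows exponentially with $k+n$. We close it:

\begin{theorem}\label{thm:crbm}
For all $k\geq 0$, $n\geq 1$ and $m\geq 0$, the conditional restricted
Boltzmann machine has dimension
\[
\min\{(k+n+1)m+n,\ 2^k(2^n-1)\}.
\]
\end{theorem}

No packing problem needs to be solved for this, because
Theorem~\ref{thm:main} reduces the question to a crude estimate for a single
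hidden unit. Finally, Section~\ref{sec:beyond} treats the dual problem of
deciding when general translates of several varieties have a common point.

\section{Tropical varieties and subtori}\label{sec:tropical}

In this section, we collect the facts from tropical geometry that we need.
Let $M$ be the character lattice of $T$ and put
$\ft=\operatorname{Hom}(M,\RR)$. Subtori $H\subset T$ correspond to rational
subspaces $\fh\subset\ft$. A \emph{monomial map} is a homomorphism of tori
$\alpha\colon T'\to T$, and it induces a linear map $A\colon\ft'\to\ft$. All
valuations are real valued and trivial on $K$, and the trivial valuation is
allowed.

\begin{definition}
Let $X\subset T$ be an irreducible closed subvariety. Each valuation $\val$
of the function field $K(X)$ defines the point $\chi\mapsto\val(\chi|_X)$ of
$\ft$. The set $\cT X$ of all these points is the \emph{tropicalization} of
$X$.
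\end{definition}

This agrees with the definition by initial ideals \cite{EKL,MS}. The first
part of the next theorem is due to Bieri and Groves \cite{BG}. For the
second part, see \cite{CTY}.

\begin{theorem}\label{thm:BG}
The set $\cT X$ is a finite union of rational polyhedral cones, each of
dimension $\dim X$. For irreducible varieties $X_i\subset T_i$ we have
$\cT(X_1\times\cdots\times X_s)=\cT X_1\times\cdots\times\cT X_s$.
\end{theorem}

We use two standard ways of extending a valuation of a field $F$. It extends
to every finite extension of $F$. Also, if $u$ is transcendental over $F$ and
$\lambda\in\RR$, it extends to $F(u)$ with $\val(u)=\lambda$, by the rule
$\val(\sum f_ju^j)=\min_j(\val(f_j)+j\lambda)$. In particular, valuations
extend to all finitely generated extensions. Hence every monomial map
satisfies
\begin{equation}\label{eq:push}
\cT\big(\overline{\alpha(X)}\big)=A(\cT X).
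\end{equation}
This lets us recognize invariance under a subtorus on the tropical side:

\begin{lemma}\label{lm:invariant}
Let $Z\subset T$ be irreducible of dimension $d$, and let $H$ be a subtorus.
If $\cT Z$ is covered by finitely many $d$-dimensional subspaces of $\ft$
that all contain $\fh$, then $H\subset\Stab(Z)$.
\end{lemma}

\begin{proof}
The image of $\cT Z$ in $\ft/\fh$ has dimension at most $d-\dim H$. By
\eqref{eq:push} and Theorem~\ref{thm:BG}, so does $Z/H$. The preimage of
$Z/H$ in $T$ is then irreducible of dimension at most $d$. It contains $Z$,
so it equals $Z$.
\end{proof}

\section{Products under monomial maps}\label{sec:products}

We prove Theorem~\ref{thm:main} in a more general form, which is needed in
Section~\ref{sec:beyond}. Let $X_i\subset T_i$ be irreducible closed
subvarieties of tori, and let $\alpha_i\colon T_i\to T$ be monomial maps with
linear parts $A_i$, for $1\leq i\leq s$. Put
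\[
X=X_1\times\cdots\times X_s,\qquad
\alpha(x_1,\ldots,x_s)=\alpha_1(x_1)\cdots\alpha_s(x_s),\qquad
Z=\overline{\alpha(X)},\qquad d=\dim Z.
\]
We regard $K(Z)$ and all $K(X_i)$ as subfields of $K(X)$.

Write each $\cT X_i$ as a finite union of rational cones. By
Theorem~\ref{thm:BG} and \eqref{eq:push}, the set $\cT Z$ is the union of the
finitely many Minkowski sums
\begin{equation}\label{eq:cones}
A_1\sigma_1+\cdots+A_s\sigma_s,\qquad \sigma_i\text{ a cone of }\cT X_i.
\end{equation}
Each of them spans a rational subspace of dimension at most $d$. We let
$\cL$ be the set of those spans that have dimension exactly $d$. Since
$\cT Z$ is a finite union of $d$-dimensional cones, it is covered by the
subspaces in $\cL$.

The following lemma is the heart of the argument. It converts a linear
equation of one cone of $\cT Z$ into an algebraic relation on all of $X$.

\begin{lemma}\label{lm:key}
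Let $L\in\cL$ and let $\chi$ be a character of $T$ that vanishes on $L$.
Then, for each $i$, the function $u=\chi(\alpha_i(x_i))$ on $X$ is algebraic
over $K(Z)$.
\end{lemma}

\begin{proof}
Take a cone \eqref{eq:cones} that spans $L$. Every other span of a cone
\eqref{eq:cones} meets $L$ in a proper subspace. So our cone contains a point
$\zeta$ with the property that every cone \eqref{eq:cones} through $\zeta$
spans $L$. As $\zeta\in\cT Z$, it is defined by a valuation of $K(Z)$.

Suppose that $u$ is transcendental over $K(Z)$. Extend the valuation to
$K(Z)(u)$ with $\val(u)=1$, and then extend it to $K(X)$. We obtain points
$w_j\in\cT X_j$ with
\[
A_1w_1+\cdots+A_sw_s=\zeta\qquad\text{and}\qquad
\langle\chi,A_iw_i\rangle=1.
\]
Choose cones $\sigma_j\ni w_j$. The cone $A_1\sigma_1+\cdots+A_s\sigma_s$
contains $\zeta$, so it spans $L$. It also contains $A_iw_i$, because every
$\sigma_j$ contains the origin. Thus $\langle\chi,A_iw_i\rangle=0$, a
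contradiction.
\end{proof}

\begin{theorem}\label{thm:general}
With the notation above,
\begin{equation}\label{eq:general}
\dim Z=\min_{H_1,\ldots,H_s}
\Big(\dim\alpha(H_1\times\cdots\times H_s)+\sum_{i=1}^s\dim(X_i/H_i)\Big),
\end{equation}
where $H_i$ runs over the subtori of $T_i$. The minimum is attained when each
$H_i$ is the largest subtorus with $\alpha_i(H_i)\subset\Stab(Z)$.
\end{theorem}

\begin{proof}
For any subtori $H_i$, put $S=\alpha(H_1\times\cdots\times H_s)$. Then
$\alpha$ induces a dominant map
\begin{equation}\label{eq:quotient}
X_1/H_1\times\cdots\times X_s/H_s\longrightarrow Z/S.
\end{equation}
Since $\dim Z\leq\dim S+\dim(Z/S)$, the left side of \eqref{eq:general} is at
most the right side.

Now let the $H_i$ be the subtori named in the statement. Then $Z$ is the full
preimage of $Z/S$, so $\dim Z=\dim S+\dim(Z/S)$. It remains to show that
\eqref{eq:quotient} is generically finite. If the image of a subtorus of
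$T_i/H_i$ preserves $Z/S$, then the image of its preimage in $T_i$ preserves
$Z$, so this subtorus is trivial. Replacing $T_i$ by $T_i/H_i$ and $T$ by
$T/S$, we may therefore assume that no nontrivial subtorus of any $T_i$ is
mapped into $\Stab(Z)$. We must prove that $K(X)$ is algebraic over $K(Z)$.

Fix $i$. The characters of $T_i$ whose restrictions to $X$ are algebraic over
$K(Z)$ form a saturated sublattice $M_i'$ of the character lattice. Their
common kernel is a subtorus $R\subset T_i$. Let $L\in\cL$, and let $\chi$ be a
character of $T$ vanishing on $L$. By Lemma~\ref{lm:key} we have
$\chi\circ\alpha_i\in M_i'$, so $\chi$ is trivial on $\alpha_i(R)$. Since $L$
is rational, the subspace of $\ft$ corresponding to $\alpha_i(R)$ lies in $L$.
This holds for all $L\in\cL$, so Lemma~\ref{lm:invariant} gives
$\alpha_i(R)\subset\Stab(Z)$.

By our assumption $R$ is trivial, and $M_i'$ consists of all characters of
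$T_i$. The characters of $T_1,\ldots,T_s$ generate $K(X)$ over $K$, and the
result follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
For each subtorus $H$, the variety $Z/H$ is the Hadamard product of the
$X_i/H$. Hence $\dim Z\leq\dim H+\sum_i\dim(X_i/H)$. To get equality for
$H=\Stab(Z)$, apply Theorem~\ref{thm:general} with all $\alpha_i$ equal to
the identity of $T$.
\end{proof}

\begin{remark}
The dimensions $\dim(X_i/H)$ are the input of the formula. Nothing is claimed
about them, and for $s=1$ the statement is a tautology. The content of the
theorem is that the factors interact through subtori only. This is false for
vector groups. The symmetric $3\times3$-matrices of rank at most one form a
threefold in $\CC^6$, and the sum of two copies is the determinantal
hypersurface. It has dimension five, although no nonzero translation
preserves it.
\end{remark}

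The proof used the irreducibility of $X$ when it applied conclusions drawn
from different cones to the same function field. Balancing and connectedness
of the tropical varieties cannot replace this step.

\begin{example}\label{ex:fans}
Let $P_{ij}=\RR\langle e_i,e_j\rangle\subset\RR^4$, and consider the fans
\[
\Sigma_1=P_{12}\cup P_{23}\cup P_{34},\qquad
\Sigma_2=P_{24}\cup P_{23}\cup P_{13}.
\]
Both are balanced with all weights one, and both are connected through
codimension one. Each plane of $\Sigma_1$ shares a line with each plane of
$\Sigma_2$, so $\dim(\Sigma_1+\Sigma_2)=3$. Each fan spans $\RR^4$, and its
three planes have no common line. It follows that
\[
\dim\fh+\dim(\Sigma_1/\fh)+\dim(\Sigma_2/\fh)\geq4
\]
for every subspace $\fh\subset\RR^4$. So the formula of
Theorem~\ref{thm:main} fails for these fans.
\end{example}

\section{Hadamard powers}\label{sec:powers}

In this section, we specialize to equal factors. We write $X^{\star m}$ for
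the Hadamard product of $m\geq1$ copies of an irreducible variety
$X\subset T$. Theorem~\ref{thm:main} reads
\begin{equation}\label{eq:power}
\dim X^{\star m}=\min_H\big(\dim H+m\dim(X/H)\big).
\end{equation}
The \emph{generic Hadamard rank} of $X$ is the least $m$ with
$X^{\star m}=T$. It is finite if and only if $X$ lies in no coset of a proper
subtorus \cite{AMO}. We can now give its value.

\begin{corollary}\label{cor:rank}
Suppose that $\dim T>0$ and that $X$ lies in no coset of a proper subtorus.
Then its generic Hadamard rank equals
\[
\max_{H\subsetneq T}\left\lceil\frac{\dim(T/H)}{\dim(X/H)}\right\rceil .
\]
\end{corollary}

\begin{proof}
The hypothesis says that the denominators are positive. By \eqref{eq:power},
we have $X^{\star m}=T$ if and only if $m\dim(X/H)\geq\dim(T/H)$ for all $H$.
\end{proof}

Although there are infinitely many subtori, the minimizing subtorus
$\Stab(X^{\star m})$ is canonical. It inherits every symmetry of $X$, and
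this often leaves very few candidates.

\begin{corollary}\label{cor:symmetric}
Suppose that $X$ is preserved by a group of automorphisms of $T$ that acts
irreducibly on $M\otimes\QQ$. Then
$\dim X^{\star m}=\min\{m\dim X,\dim T\}$ for all $m$.
\end{corollary}

\begin{proof}
The subtorus $\Stab(X^{\star m})$ is invariant under the group, so it is
trivial or equal to $T$.
\end{proof}

For a surface $X$ that lies in no coset of a proper subtorus, a single number
governs all powers. Let $h$ be the least dimension of a subtorus $H$ such
that $X/H$ is a curve. Then \eqref{eq:power} becomes
\[
\dim X^{\star m}=\min\{2m,\ m+h,\ \dim T\}.
\]
We illustrate this with an example in which the responsible subtorus does
not act on $X$.

\begin{example}
Let $X\subset(\CC^*)^7$ be the plane parameterized by
\[
(a,b)\mapsto(a,\ a+1,\ a+2,\ a+3,\ a+4,\ b,\ a+b).
\]
Its coordinates are multiplicatively independent modulo constants, so $X$
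lies in no coset of a proper subtorus. Its stabilizer is trivial, hence
$h\geq2$. The subtorus that scales the last two coordinates shows that $h=2$.
Thus the first five powers of $X$ have dimensions $2,4,5,6,7$. The generic
Hadamard rank is five, whereas the parameter count predicts four.
\end{example}

\section{The dimension of conditional Boltzmann machines}
\label{sec:boltzmann}

Our next goal is Theorem~\ref{thm:crbm}. We deduce it from a statement about
Boltzmann machines that have interactions among their visible units.
Throughout this section, $K=\CC$ and $T$ is the torus of all functions
$\{0,1\}^N\to\CC^*$, where $N\geq1$. The space $\ft$ of real functions on the
cube has the orthogonal basis
\[
\psi_S(v)=(-1)^{\sum_{i\in S}v_i},\qquad S\subset[N]=\{1,\ldots,N\}.
\]
For a family $\cA$ of subsets of $[N]$, let $T_{\cA}$ be the subtorus that
corresponds to the span of $\{\psi_S:S\in\cA\}$. As in \cite{CMS}, summing
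over one hidden unit produces a factor from the variety
\[
X=\overline{\big\{(1+t\,z_1^{v_1}\cdots z_N^{v_N})_{v\in\{0,1\}^N}\big\}}
\subset T,
\]
where $(t,z)$ runs over the points of $(\CC^*)^{N+1}$ at which no coordinate
vanishes. This variety is irreducible of dimension at most $N+1$. The machine
with visible interactions $\cA$ and $m$ hidden units is represented by
\[
Z_{\cA,m}=T_{\cA}\star X^{\star m},\qquad Z_{\cA,0}=T_{\cA}.
\]

\begin{theorem}\label{thm:boltzmann}
Let $\cD$ be the family of subsets of $[N]$ that are not in $\cA$, and put
$D=|\cD|$. Suppose that one of the following conditions holds:
\begin{enumerate}
\item[(a)] $D\geq 2^{N-1}(N+1)/N$;
\item[(b)] every member of $\cD$ contains $N$, and $D\geq 2^{N-2}(N+1)/N$;
\item[(c)] the indicator vectors of the members of $\cD$ are affinely
independent.
\end{enumerate}
Then $\dim Z_{\cA,m}=|\cA|+\min\{m(N+1),D\}$ for all $m\geq0$.
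\end{theorem}

The proof has two ingredients. The first is that only finitely many subtori
matter.

\begin{lemma}\label{lm:walsh}
The subtorus $\Stab(Z_{\cA,m})$ equals $T_{\cA'}$ for some family
$\cA'\supset\cA$.
\end{lemma}

\begin{proof}
The flips $v_i\mapsto1-v_i$ define an action of $(\ZZ/2)^N$ on $T$. The
$i^{\text{th}}$ flip preserves $X$, since it amounts to the substitution
$(t,z_i)\mapsto(tz_i,z_i^{-1})$. It sends $\psi_S$ to $\pm\psi_S$, so it also
preserves $T_{\cA}$. Hence the group preserves $Z_{\cA,m}$ and its
stabilizer. The $\psi_S$ are eigenvectors for distinct characters of the
group, so every invariant subspace of $\ft$ is spanned by some of them.
Finally, $T_{\cA}$ preserves $Z_{\cA,m}$.
\end{proof}

The second ingredient bounds the projections of $X$ from below. Let $\cQ$ be
a nonempty family of subsets of $[N]$, and let $\cA'$ be its complement.
Define functions $s_i\colon\cQ\to\{\pm1\}$ by $s_i(S)=-1$ if and only if
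$i\in S$, and set
\[
\rho(\cQ)=\dim(X/T_{\cA'}),\qquad
r(\cQ)=\dim\RR\langle1,s_1,\ldots,s_N\rangle .
\]

\begin{lemma}\label{lm:projection}
We have $|\cQ|\leq2^{r(\cQ)-1}$ and $\rho(\cQ)\geq r(\cQ)$. If every member
of $\cQ$ contains $N$ and $r(\cQ)<|\cQ|$, then $\rho(\cQ)\geq r(\cQ)+1$.
\end{lemma}

\begin{proof}
Write $E=\RR\langle1,s_1,\ldots,s_N\rangle\subset\RR^{\cQ}$. Some $r(\cQ)-1$
of the functions $s_i$ form a basis of $E$ together with $1$. Their values at
$S$ determine all $s_i(S)$, and hence $S$. This proves the first inequality.

For the other two we exhibit cones in $\cT X$, following the method of
\cite{Draisma,CMS}. Let $a(v)=a_0+\sum_ia_iv_i$ be a real affine function.
The monomial valuation with $\val(t)=a_0$ and $\val(z_i)=a_i$ shows that the
function $\min\{0,a\}$ belongs to $\cT X$. We identify the quotient of $\ft$
by the span of $\{\psi_S:S\in\cA'\}$ with $\RR^{\cQ}$, through the map
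$f\mapsto(\sum_vf(v)\psi_S(v))_{S\in\cQ}$. By \eqref{eq:push}, the set
$\cT(X/T_{\cA'})$ contains
\begin{equation}\label{eq:image}
\sum_{v\,:\,a(v)<0}a(v)\,s_1^{v_1}\cdots s_N^{v_N}.
\end{equation}

First, let $a$ be close to $-\frac32+\sum_iv_i$. Then $a$ is negative exactly
at $0,e_1,\ldots,e_N$, and its values there can be varied independently. So
the vectors \eqref{eq:image} fill an open subset of $E$, and
$\rho(\cQ)\geq r(\cQ)$.

Now assume the two extra hypotheses. The functions $s_i$ separate the points
of $\cQ$, so they generate the algebra $\RR^{\cQ}$. As $E\neq\RR^{\cQ}$, the
space $E$ is not closed under multiplication, and $s_is_j\notin E$ for some
$i\leq j$. Since $s_i^2=1$ and $s_N=-1$, we have $i<j<N$. Let $a$ be close to
\[
-5+2v_i+2v_j+4\sum_{l\neq i,j}v_l .
\]
Then $a$ is negative exactly at $0,e_1,\ldots,e_N$ and $e_i+e_j$, and
\eqref{eq:image} equals
\[
\big(a(0)-a(e_N)\big)\cdot1+\sum_{l<N}a(e_l)\,s_l+a(e_i+e_j)\,s_is_j .
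\]
These $N+1$ coefficients determine $a$, because
$a(0)=a(e_i)+a(e_j)-a(e_i+e_j)$. So they can be varied independently, and we
fill an open subset of $E+\RR\,s_is_j$. This space has dimension $r(\cQ)+1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:boltzmann}}]
The stated number is clearly an upper bound. It is attained if $m=0$ or if
$Z_{\cA,m}=T$, so we exclude these cases. Let $\cA'$ be given by
Lemma~\ref{lm:walsh}. Its complement $\cQ\subset\cD$ is then nonempty. Write
$q=|\cQ|$, $\rho=\rho(\cQ)$ and $r=r(\cQ)$. The image of $T_{\cA}$ modulo
$T_{\cA'}$ is a point, so Theorem~\ref{thm:main} gives
\[
\dim Z_{\cA,m}=|\cA|+D-q+m\rho .
\]
Since $Z_{\cA,m}\neq T$, we have $m\rho<q$. In particular $1\leq r\leq\rho<q$
by Lemma~\ref{lm:projection}. This is impossible under condition (c), which
forces $r=q$. In the remaining cases, it suffices to prove
\begin{equation}\label{eq:goal}
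D-q+m\rho\geq m(N+1).
\end{equation}
This is clear if $\rho=N+1$, so let $\rho\leq N$.

Lemma~\ref{lm:projection} gives $q\leq2^{\rho-1}$, and even $q\leq2^{\rho-2}$
under condition (b). The sequence $2^j/j$ is nondecreasing for $j\geq1$.
Hence $q/\rho\leq2^{N-1}/N$ in case (a), and $q/\rho\leq2^{N-2}/N$ in
case (b). In both cases $D\geq(N+1)q/\rho$. Therefore
\[
D-q\ \geq\ (N+1-\rho)\,\frac{q}{\rho}\ \geq\ (N+1-\rho)\,m,
\]
which is \eqref{eq:goal}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:crbm}}]
Put $N=k+n$ and $v=(x,y)$. The right side of \eqref{eq:crbm} equals
\[
\exp(b^{\top}y)\prod_{j=1}^m\big(1+\exp(c_j+V_jx+W_jy)\big),
\]
where $V_j$ and $W_j$ are the rows of $V$ and $W$. Let $T_{\mathrm{in}}$ be
the subtorus of functions that depend on $x$ only. A positive conditional
distribution is the same as a positive function on the cube modulo positive
elements of $T_{\mathrm{in}}$.

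Let $\cA$ consist of all subsets of $[k]$ and of the singletons
$\{k+1\},\ldots,\{N\}$. Positive real parameters are Zariski dense. So the
model is identified with a semialgebraic set whose Zariski closure is
$Z_{\cA,m}/T_{\mathrm{in}}$, and its dimension is $\dim Z_{\cA,m}-2^k$. Here
$|\cA|=2^k+n$ and $D=2^N-2^k-n$. If Theorem~\ref{thm:boltzmann} applies, the
dimension is $n+\min\{m(N+1),D\}$, as claimed. We check its hypotheses.

If $N\leq2$, then $D\leq1$ and (c) holds.

If $n=1$ and $N\geq3$, then all members of $\cD$ contain $N$, and
$D=2^{N-1}-1$. The inequality in (b) is equivalent to $2^{N-2}(N-1)\geq N$,
which is true.

If $n\geq2$ and $N=3$, then $\cD$ consists of $\{1,2\}$, $\{1,3\}$,
$\{2,3\}$ and $\{1,2,3\}$, so (c) holds.

Finally, let $n\geq2$ and $N\geq4$. The quantity $2^{N-n}+n$ is nonincreasing
in $n$ for $n\leq N$, so $D\geq3\cdot2^{N-2}-2$. Then (a) follows from
$2^{N-2}(1-2/N)\geq2$.
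\end{proof}

\begin{example}
Take four inputs and four outputs. The conditional distributions form a
polytope of dimension $240$, and the machine has $9m+4$ parameters. A binary
code of length $8$ and minimum distance four has at most $16$ words, so
disjoint Hamming balls cannot accommodate more than $16$ hidden units. By
Theorem~\ref{thm:crbm}, the dimension is $9m+4$ for all $m\leq26$, and the
model is full-dimensional exactly when $m\geq27$.
\end{example}

\begin{remark}
Condition (a) also holds whenever $N\geq6$ and $\cA$ consists of sets of size
at most two. So a Boltzmann machine with at least six visible units, an
arbitrary graph of connections among them, and hidden units joined to all
visible units but not to each other, has the expected dimension. We do not
know whether the conclusion of Theorem~\ref{thm:boltzmann} holds for every
family $\cA$.
\end{remark}

\section{Mixed volumes, stable intersections and beyond}\label{sec:beyond}

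We conclude with the problem dual to that of Theorem~\ref{thm:main}. By
Bernstein's theorem, the number of points in which general translates of
$\dim T$ hypersurfaces meet is the mixed volume of their Newton polytopes.
Minkowski's criterion says that this number is positive if and only if the
sum of any $j$ of the polytopes has dimension at least $j$
\cite[Section~5.1]{Schneider}. For recent work on such criteria for
intersections of a tropical variety with divisors, see \cite{CidRuiz}.
Theorem~\ref{thm:general} gives a criterion for varieties of any codimension.

\begin{proposition}\label{pr:meet}
Let $X_1,\ldots,X_s\subset T$ be irreducible closed subvarieties. General
translates $g_1X_1,\ldots,g_sX_s$ have a common point if and only if
\begin{equation}\label{eq:meet}
\sum_{i=1}^s\operatorname{codim}_{T/H}(X_i/H)\leq\dim(T/H)
\qquad\text{for all subtori }H\subset T.
\end{equation}
\end{proposition}

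\begin{proof}
Let $\Delta\subset T^s$ be the diagonal, let $\alpha\colon T^s\to T^s/\Delta$
be the quotient map, and let $Z$ be the closure of
$\alpha(X_1\times\cdots\times X_s)$. The translates $g_iX_i$ meet if and only
if $\alpha(g_1^{-1},\ldots,g_s^{-1})$ lies in
$\alpha(X_1\times\cdots\times X_s)$. So general translates meet if and only
if $\dim Z=(s-1)\dim T$.

For subtori $H_i\subset T$, let $H$ be the largest subtorus of
$\bigcap_iH_i$. Then $\dim\alpha(\prod_iH_i)=\sum_i\dim H_i-\dim H$. Also
$\dim H_i+\dim(X_i/H_i)=\dim(H_i\star X_i)$. Thus the expression minimized in
\eqref{eq:general} equals $\sum_i\dim(H_i\star X_i)-\dim H$. It does not
increase when every $H_i$ is replaced by $H$, and so
\[
\dim Z=\min_H\Big(\sum_{i=1}^s\dim(H\star X_i)-\dim H\Big).
\]
The codimension of $H\star X_i$ in $T$ is that of $X_i/H$ in $T/H$. Hence the
minimum is at least $(s-1)\dim T$ exactly when \eqref{eq:meet} holds.
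\end{proof}

If $X_i$ is a hypersurface, its term in \eqref{eq:meet} is one when its Newton
polytope is parallel to $\fh^{\perp}$, and zero otherwise. In this way
Minkowski's criterion is recovered. The intersection of general translates
tropicalizes to the stable intersection of the $\cT X_i$
\cite[Section~3.6]{MS}. Proposition~\ref{pr:meet} therefore also decides when
this stable intersection is empty. The stable intersection of the two fans in
Example~\ref{ex:fans} is empty although they satisfy \eqref{eq:meet}, so
irreducibility is again essential. It would be interesting to find a
combinatorial condition on balanced fans that implies both
Theorem~\ref{thm:main} and Proposition~\ref{pr:meet}.

\end{document}
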